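# Is the sound of the Universe just noise?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averaging a year of compact binary mergers into ten minutes of audio produces a low rumble, the *Universal harmony*. I determine when such a recording is Gaussian noise, for a general population and against every statistical test. For a recording with $d$ Fourier modes, the total variation distance from Gaussian noise of the same spectrum is $1-e^{-\Lambda}+o(1)$. Here $\Lambda$ is the expected number of mergers whose signal-to-noise ratio against the rumble exceeds $\sqrt{2\ln d}$. Gaussianity therefore takes many more than $(d/\ln d)^3$ mergers. I also find how deeply the loud events must be edited out to reach it sooner. In a simple model, a year's average retains thousands of chirps, and losing them takes tens of millions of years.

## I. Introduction

Stellar-mass compact binaries radiate gravitational waves (GWs) in the band of human hearing. Iacovelli [1] recently simulated a year of their mergers, about $9\times10^5$ events, and averaged the strain over ten-minute segments. The outcome is a low rumble, offered as a replacement for a white-noise machine. That work describes one realization of one population. What is the probability law of the recording? Could any listener tell it from a noise generator with the same spectrum?

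The mean spectrum is known [2]. A common rule calls a background Gaussian once about ten signals overlap [3], and the averaged recording passes this rule easily. Finer results concern one statistic at a time. Racine and Cutler [4] studied the tail of a matched-filter output in confusion noise. The strain distribution has a power-law tail due to nearby sources [5, 6], and the power in a band has a stable limit law governed by a cubic moment of the local population [7]. Cumulants of the cross-correlation estimator were computed in Ref. [8]. Searches for intermittent backgrounds [9] have recently been unified through an exact integral form of the likelihood [10]. I know of no necessary and sufficient condition for the whole data stream to be Gaussian.

This paper gives one. Theorem 1 finds the limiting distance between the recording and Gaussian noise, and the law of the recording at the transition. Theorem 2 treats the recording after its loud events are deleted. Neither relies on instrumental noise to smooth the distribution.

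The closest mathematical work is by Carpentier, Duval and Mariucci [11], who bound the total variation distance between independent Lévy increments and Gaussian ones. Here the Fourier modes are dependent, because each chirp enters all of them coherently. I borrow the device of splitting a smooth component off a jump distribution (see, e.g., Ref. [12]), as well as Lindeberg interpolation and the truncated second-moment method. The curve in Theorem 2 is the boundary of Ingster [13] and Donoho and Jin [14] for independent Gaussian observations, already used in continuous-wave searches [15]. The new point is that it also governs a signal whose only noise is itself.

## II. Methodology

### The population

Fix a band $[f_-,f_+]$ with $0<f_-<f_+<\infty$. Let $\mathcal E$ be the space of continuous complex functions on it, with the supremum norm. I consider the strain $F_+h_++F_\times h_\times$ in one L-shaped detector, for isotropic sources with uniform polarization angle.

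Write $(F_+,F_\times)=F(\cos\alpha,\sin\alpha)$. The angle $\alpha$ is uniform and independent of $F$, and $\alpha\to\alpha+\pi$ reverses the strain. A merger at time $t$ and luminosity distance $D$ therefore contributes

$$\tilde h(f)=\frac aD\,q(f)\,e^{-2\pi ift},$$

where $a=\pm F$ has a fair sign and is independent of $(t,D,q)$. The function $q\in\mathcal E$ contains everything else, including masses, spins, redshift and higher harmonics.

For sky angles $(\vartheta,\varphi)$ and $\zeta=|\cos\vartheta|$, which is uniform on $[0,1]$,

$$F^2=\zeta^2+\tfrac14(1-\zeta^2)^2\cos^22\varphi .$$

At fixed $\varphi$, $F$ increases from at most $1/2$ to $1$, with $0<\partial_\zeta F\le\zeta/F\le1$ for $\zeta>0$. Hence $a$ has no atoms, and **its density is at least $1/2$ on $1/2\le|a|\le1$.**

I make three assumptions.

1. Mergers form a Poisson process with intensity $dt\,4\pi D^2dD\,\kappa_D(dq)$ and finite total rate $R$.
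2. The masses of the measures $\kappa_D$ are bounded, and their supports lie in one bounded subset of $\mathcal E$. As $D\to0$, $\kappa_D$ converges weakly to a measure $\kappa_0$ not concentrated at $q=0$.
3. The one-sided spectrum
$$S(f)=8\pi\,\mathbb E a^2\int_0^\infty dD\int|q(f)|^2\,\kappa_D(dq)$$
is positive on the band.

The second assumption says that the sources are bounded and that the nearby Universe is homogeneous. The spectrum is continuous by dominated convergence. In the inspiral range it is the familiar $S\propto f^{-7/3}$ [2], which accounts for the rumble.

### The recording

Take the mergers in a time $KT$, wrap their signals around a window of length $T$, and divide by the integer $K\ge1$. The expected number of mergers is $N=RKT$. Keep the $d\sim(f_+-f_-)T$ frequencies $f_k=k/T$ in the band. After whitening, the recording is the vector

$$X=\sum_{\rm events}v\in\mathbb C^d=\mathbb R^{2d},\qquad v=aw,\qquad w_k=\frac{2\,q(f_k)\,e^{-2\pi if_kt}}{D\sqrt{KT\,S(f_k)}}. \tag{1}$$

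I use the real inner product on $\mathbb R^{2d}$ and write $\nu$ for the intensity measure of the events. Averaging over $t$ shows that any subpopulation defined without reference to $t$ has diagonal covariance. The normalization gives $\operatorname{Cov}X=\int vv^{\mathsf T}d\nu=I$.

The noise generator is thus a standard Gaussian vector $G\in\mathbb R^{2d}$. I compare it with $X$ in total variation distance, TV. The smallest sum of false-alarm and false-dismissal probabilities over all tests is $1-\mathrm{TV}(X,G)$.

The signal-to-noise ratio (SNR) of an event against the rumble is

$$\rho=|v|=\frac{|a|\,\|q\|_T}{D\sqrt K},\qquad \|q\|_T^2=\frac4T\sum_k\frac{|q(f_k)|^2}{S(f_k)}\ \longrightarrow\ \|q\|^2=4\int_{f_-}^{f_+}\frac{|q|^2}{S}\,df .$$

Define

$$\tau=\sqrt{2\ln d},\qquad \Gamma(O)=\frac{4\pi}3\,\mathbb E|a|^3\int_O\|q\|^3\,\kappa_0(dq),\qquad \Gamma=\Gamma(\mathcal E),\qquad \Lambda=\frac{\Gamma T}{\sqrt K\,\tau^3}. \tag{2}$$

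All limits are $T\to\infty$, with the population and band fixed. Constants $C$ are independent of $T$ and $K$. The symbol $\lesssim$ hides a constant and a fixed power of $L=\ln(Kd)$. I write $Z$ for a standard normal variable and $\bar\Phi$ for its upper tail.

With $y=1/(D\sqrt K)$ and $n=d/\sqrt K$, the assumptions give

$$|w_k|^2\le Cy^2/d,\qquad |w|\le Cy,\qquad \nu(dy)\le Cn\,y^{-4}dy. \tag{3}$$

Two standard facts will be used. Adding the same independent vector to two random vectors cannot increase their TV distance. Also, for covariance matrices $A\succ0$ and $A'$,

$$\mathrm{TV}\big(\mathcal N(0,A'),\mathcal N(0,A)\big)\le2\,\|A^{-1/2}(A'-A)A^{-1/2}\|_{\rm F}. \tag{4}$$

If the Frobenius norm on the right is at most $1/2$, the relative entropy is at most half its square, and Pinsker's inequality applies. Otherwise Eq. (4) is trivial.

### Counting loud events

**Lemma 1.** *As $T,r\to\infty$, uniformly in $K\ge1$,*

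$$\nu(\rho>r)=[\Gamma+o(1)]\,TK^{-1/2}r^{-3}.$$

*For open $O\subset\mathcal E$ and fixed $1<b\le\infty$,*

$$\nu(q\in O,\ r<\rho<br)\ge[(1-b^{-3})\Gamma(O)-o(1)]\,TK^{-1/2}r^{-3}.$$

*Proof.* Substituting $D=x/(r\sqrt K)$ gives

$$\nu(\rho>r)=TK^{-1/2}r^{-3}\int_0^{C}4\pi x^2dx\int\mathbb P(|a|\|q\|_T>x)\,\kappa_{x/(r\sqrt K)}(dq).$$

The seminorms $\|\cdot\|_T$ are uniformly Lipschitz on $\mathcal E$ and converge to $\|\cdot\|$, and $a$ has no atoms. Weak convergence and dominated convergence show that the double integral tends to $\Gamma$. For the second claim, apply the portmanteau theorem to the open condition $q\in O$, $x<|a|\|q\|<bx$, and then Fatou's lemma. ∎

In particular, $\Lambda$ is asymptotically the expected number of events with $\rho>\tau$.

### Averaging over the merger time

Let $u_t$ be the time shift of a vector $u$, with components $u_ke^{-2\pi if_kt}$.

**Lemma 2.** *If $|u|=1$ and $g$ is even, with $g(Z)$ of finite variance, then*

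$$\operatorname{Var}\Big[\frac1T\int_0^Tg(\langle G,u_t\rangle)\,dt\Big]\le\max_k|u_k|^2\ \operatorname{Var}g(Z).$$

*Proof.* The variables $\langle G,u_t\rangle$ and $\langle G,u_{t'}\rangle$ have correlation $c=\sum_k|u_k|^2\cos[2\pi f_k(t-t')]$. Only even Hermite polynomials occur in $g$, so Mehler's formula bounds the covariance of the two values of $g$ by $c^2\operatorname{Var}g(Z)$. The average of $c^2$ over $t,t'$ is $\frac12\sum_k|u_k|^4\le\max_k|u_k|^2$. ∎

### The distant Universe is Gaussian

Set $\sigma=(96L)^{-1/2}$ and $\eta=\sigma^3$. Let $y_0$ be a constant multiple of $\sqrt\eta$, small enough that $y\le y_0$ implies $|w|\le\sqrt\eta$. Call an event *far* if $y\le y_0$, and *near* otherwise. By Eq. (3), the sum of the near events obeys

$$\operatorname{Cov}X_{\rm near}\preceq\frac{Cn}{d\,y_0}\,I. \tag{5}$$

**Lemma 3.** *For $K\ge d$ and large $T$, the sum of the far events satisfies $\mathrm{TV}(X_{\rm far},G)\lesssim n/\sqrt d$.*

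*Proof. Step 1: extract a Gaussian component.* Fix $D_0>0$ so that events with $D<D_0$ supply at most half of $S$ at every frequency. For large $T$, all events with $D\ge D_0$ are far.

On $1/2\le|a|\le1$, the density of $a$ exceeds $\sigma$ times the $\mathcal N(\pm3/4,\sigma^2)$ density, with the sign of $a$. Among the events with $D\ge D_0$, I can therefore mark an independent Poisson subpopulation with

$$a=\pm\tfrac34+\sigma\xi .$$

Here $\xi$ has the standard normal density restricted to $|\xi|\le1/(4\sigma)$, and each sign has weight $\sigma$.

Remove the restriction on $\xi$ by adding independent events. Their expected number is at most $CNe^{-1/(32\sigma^2)}\le Ce^{-2L}$. By Cauchy–Schwarz, they change each diagonal covariance entry by at most $Ce^{-L}$. Both errors are negligible here.

Condition on everything except the $\xi$'s. The sum $\sigma\sum\xi w$ is then exactly Gaussian, with covariance $\sigma^2\Sigma$, where $\Sigma=\sum_{\rm marked}ww^{\mathsf T}$. Campbell's formulas and Eq. (3) give

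$$\mathbb E\Sigma=2\sigma\int_{D\ge D_0}ww^{\mathsf T}d\nu\succeq\sigma I,\qquad \mathbb E\|\Sigma-\mathbb E\Sigma\|_{\rm F}^2=2\sigma\int_{D\ge D_0}|w|^4d\nu\le\frac{Cn^2}d .$$

By Eq. (4), replacing $\Sigma$ by $\mathbb E\Sigma$ costs at most $Cn/(\sigma\sqrt d)$ in TV.

The result is an independent sum $G_0+Y$, where $G_0$ is Gaussian with covariance at least $\eta I$. The vector $Y$ is compound Poisson, with the marked amplitudes now equal to $\pm3/4$. Its intensity $\nu'$ is invariant under sign changes and time shifts, has $|a|\le1$, and obeys Eq. (3). The replacement preserves the total covariance.

*Step 2: replace $Y$ by a Gaussian.* For $0\le s\le1$, add to $G_0$ a compound Poisson vector of intensity $s\nu'$ and a Gaussian vector of covariance $(1-s)\operatorname{Cov}Y$, all independent. The density of the sum is $\phi*\mu_s$, where $\phi$ is the $\mathcal N(0,\eta I)$ density and $\mu_s$ is a probability measure.

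Differentiating the characteristic function shows that $\partial_s(\phi*\mu_s)=\Psi*\mu_s$, where

$$\Psi(x)=\int\Big[\phi(x-v)-\phi(x)-\tfrac12\partial_v^2\phi(x)\Big]\nu'(dv).$$

The two endpoints therefore differ in TV by at most $\frac12\|\Psi\|_1$.

Put $u=v/|v|$, $\lambda=|v|/\sqrt\eta\le1$ and $z=\langle x,u\rangle/\sqrt\eta$. Averaged over the sign of $v$, the bracket is $\phi(x)g(z)$, with

$$g(z)=e^{-\lambda^2/2}\cosh\lambda z-1-\tfrac12\lambda^2(z^2-1)=\sum_{j\ge2}\frac{\lambda^{2j}}{(2j)!}\,\mathrm{He}_{2j}(z).$$

This function is even, with mean zero and variance $\sum_{j\ge2}\lambda^{4j}/(2j)!\le\lambda^8$. By Lemma 2, the time average of the bracket has $L^1$ norm at most

$$\lambda^4\max_k|u_k|\le\frac{Cy^4}{\eta^2\sqrt d}.$$

Integrating over $y\le y_0$ gives $\|\Psi\|_1\le Cny_0/(\eta^2\sqrt d)\lesssim n/\sqrt d$.

*Step 3: restore the covariance.* By Eq. (5), the resulting Gaussian has a diagonal covariance whose entries differ from $1$ by at most $Cn/(dy_0)+Ce^{-L}$. Equation (4) completes the proof. ∎

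### Hiding the quieter nearby events

For $0<\gamma<1$, define the continuous decreasing function

$$\theta(\gamma)=\begin{cases}\frac12-\gamma,&\gamma\le\frac14,\\[2pt](1-\sqrt\gamma)^2,&\gamma\ge\frac14.\end{cases}$$

For any $\gamma>0$, let $X^\gamma$ be the sum of the events with $\rho\le\sqrt\gamma\,\tau$. For large $T$ it includes every far event.

**Lemma 4.** *For fixed $0<\gamma<1$, $K\ge d$ and large $T$,*

$$\mathrm{TV}(X^\gamma,G)\lesssim n\,d^{-\theta(\gamma)}.$$

*Proof.* First add to $G$ a single event $v=\rho u$, with random sign and uniform time. The likelihood ratio is the time average of $g(\langle G,u_t\rangle)$, where now $g(z)=e^{-\rho^2/2}\cosh\rho z$. Equation (3) gives $\max_k|u_k|^2\le Cy^2/(\rho^2d)$.

Suppose $\rho\le\tau/2$. Since $\operatorname{Var}g(Z)=\cosh\rho^2-1\le\rho^2e^{\rho^2}$, Lemma 2 bounds the TV distance by $Cy\,d^{-1/2}e^{\rho^2/2}$.

Suppose $\tau/2\le\rho\le\tau$, and split $g$ at $|z|=\tau$. The outer part has mean $\mathbb P(|Z+\rho|>\tau)\le2e^{-(\tau-\rho)^2/2}$. The inner part has second moment at most

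$$e^{\rho^2}\bar\Phi(2\rho-\tau)\le d\,e^{-(\tau-\rho)^2}.$$

The TV distance is at most the mean of the outer part plus half the standard deviation of the time-averaged inner part. By Lemma 2, it is at most $C(1+y)e^{-(\tau-\rho)^2/2}$.

In both cases, an event with $\rho\le\sqrt\gamma\,\tau$ costs at most $C(1+y)d^{-\theta(\gamma)}$.

Now replace $X_{\rm far}$ by $G$ using Lemma 3. Condition on the retained near events, apart from their signs and times, and add them one by one. The triangle inequality bounds the expected total cost by

$$Cd^{-\theta(\gamma)}\int_{y_0}^\infty(1+y)\,n\,y^{-4}dy\lesssim n\,d^{-\theta(\gamma)}.$$

This absorbs the error from Lemma 3, because $\theta\le1/2$. ∎

### Finding the loud events

The last tool holds at every $T$ and $K$.

**Lemma 5.** *Let $U$ be a finite bank of unit vectors, let $r>0$ and $s>1$, and put $\Lambda_U=\nu(\max_{u\in U}|\langle v,u\rangle|>r+s)$. Then*

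$$\mathrm{TV}(X,G)\ge(1-e^{-\Lambda_U})(1-s^{-2})-2|U|\,\bar\Phi(r).$$

*Proof.* Test whether some template output exceeds $r$ in absolute value. For $G$, this has probability at most $2|U|\bar\Phi(r)$.

With probability $1-e^{-\Lambda_U}$, the recording contains an event counted by $\Lambda_U$. Condition on the earliest such event $v$, and choose $u\in U$ with $|\langle v,u\rangle|>r+s$. The other events form a Poisson process whose intensity is sign symmetric and at most $\nu$. Thus $\langle X-v,u\rangle$ has mean zero and variance at most one. By Chebyshev's inequality, the test fires with conditional probability at least $1-s^{-2}$. ∎

### Caveats

The model has one detector of fixed orientation and no clustering of mergers. It wraps complete waveforms instead of cutting them at the ends of the observation. Total variation describes an ideal listener, who will do better than a human one. Finally, the theorems below are asymptotic, and I do not bound their $o(1)$ terms at $T=10$ min.

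## III. Results: The Chirps in the Rumble

### When the recording becomes noise

**Theorem 1.** *Under assumptions 1–3, with $\Lambda$ as in Eq. (2),*

$$\boxed{\ \lim_{T\to\infty}\ \sup_{K\ge1}\ \big|\,\mathrm{TV}(X,G)-(1-e^{-\Lambda})\,\big|=0.\ }$$

*If $\Lambda$ stays bounded, $X$ is within $o(1)$ in TV of $G$ plus the independent sum of the events with $\rho>\tau$. The number of these events is Poisson with mean $\Lambda+o(1)$.*

*Proof. Upper bound.* Fix $\Lambda_0$. For $\Lambda>\Lambda_0$, the trivial bound $\mathrm{TV}\le1$ exceeds $1-e^{-\Lambda}$ by less than $e^{-\Lambda_0}$.

For $\Lambda\le\Lambda_0$, we have $n\le C\tau^3$, so $K\ge d$ for large $T$. Since $L=3\ln d-2\ln n$, the product of $n$ with any fixed power of $L$ is bounded by a power of $\ln d$. Lemma 4 therefore gives $\mathrm{TV}(X^\gamma,G)\to0$ uniformly, for each $\gamma<1$.

The vectors $X$ and $X^\gamma$ coincide unless some event has $\rho>\sqrt\gamma\,\tau$. Lemma 1 then yields

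$$\mathrm{TV}(X,G)\le1-\exp(-\gamma^{-3/2}\Lambda)+o(1).$$

Let $\gamma\uparrow1$ and then $\Lambda_0\to\infty$.

The last claim of the theorem follows in the same way. The events with $\rho>\tau$ are independent of $X^\gamma$, and the probability of an event with $\sqrt\gamma\,\tau<\rho\le\tau$ is at most $(\gamma^{-3/2}-1)\Lambda+o(1)$.

*Lower bound.* Fix a small $\epsilon>0$. Each nonzero $q$ is the center of a ball in $\mathcal E$ whose members, for large $T$, have whitened unit vectors within $\epsilon/2$ of that of $q$. Since $\mathcal E$ is separable, finitely many such balls have a union $O$ with $\Gamma(O)\ge(1-\epsilon)\Gamma$.

For a unit vector, $|u_t-u_{t'}|\le2\pi f_+|t-t'|$. Shifting the centers along a time grid of spacing at most $\epsilon/(2\pi f_+)$ thus produces a bank with $|U|\le C_\epsilon d$. Every event with $q\in O$ has $|\langle v,u\rangle|\ge(1-\epsilon)\rho$ for some $u\in U$.

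Apply Lemma 5 with $r=(1+\epsilon)\tau$ and $s=\epsilon\tau$. Both $s^{-2}$ and $|U|\bar\Phi(r)$ vanish, and Lemma 1 gives

$$\Lambda_U\ge\big[(1-\epsilon)^4(1+2\epsilon)^{-3}-o(1)\big]\Lambda .$$

Let $\epsilon\downarrow0$, using $\sup_{\Lambda\ge0}|e^{-b\Lambda}-e^{-\Lambda}|\to0$ as $b\to1$. ∎

The recording is therefore asymptotically Gaussian if and only if

$$\frac{K}{K_*}\to\infty,\qquad K_*=\frac{\Gamma^2T^2}{(2\ln d)^3}.$$

Equivalently, $N\gg(d/\ln d)^3$. The population enters the limit only through $\Gamma$.

Up to its volume, averaging $K$ windows is the same as multiplying the merger rate by $K$. So no fixed number of overlapping signals makes a long recording Gaussian. The required overlap grows as $T^2/\ln^3d$.

### Editing out the loud events

One might try to reach Gaussianity sooner by deleting the loud events. Let $G^\gamma$ be the centered Gaussian vector with the covariance of $X^\gamma$. For $1/2<\beta<1$, let $\gamma_*(\beta)$ solve $\theta(\gamma_*)=1-\beta$:

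$$\gamma_*(\beta)=\begin{cases}\beta-\frac12,&\beta\le\frac34,\\[2pt](1-\sqrt{1-\beta})^2,&\beta\ge\frac34.\end{cases}$$

**Theorem 2.** *Let $K=d^{2\beta+o(1)}$ with $0\le\beta<1$, so that $N=d^{1+2\beta+o(1)}$, and fix $\gamma>0$.*

*(a) If $\beta>1/2$ and $\gamma<\gamma_*(\beta)$, then $\mathrm{TV}(X^\gamma,G^\gamma)\to0$.*

*(b) If $\beta>1/2$ and $\gamma>\gamma_*(\beta)$, then $\mathrm{TV}(X^\gamma,G^\gamma)\to1$.*

*(c) If $\beta<1/2$, then $\mathrm{TV}(X^\gamma,G^\gamma)\to1$ for every $\gamma>0$.*

*Proof.* Here $n=d^{1-\beta+o(1)}$. For $\beta>1/2$, Eqs. (4) and (5) give $\mathrm{TV}(G^\gamma,G)\to0$. Part (a) then follows from Lemma 4.

*An orthonormal bank.* For the other parts, put $r=\sqrt\gamma\,\tau$ and $M=\lfloor d/\ln d\rfloor$. Choose a nonzero $q^0$ in the support of $\kappa_0$, with whitened unit vector $u$. Let

$$P_j=\sum_{k\equiv j\ ({\rm mod}\ M)}|u_k|^2 .$$

Riemann sums of $|q^0|^2/S$ with mesh $M/T\to0$ converge uniformly in their offset, so $MP_j\to1$ uniformly in $j$.

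Define $e_k=u_k/\sqrt{MP_{k\bmod M}}$. Then $|e-u|\to0$, and each residue class carries weight exactly $1/M$. The shifts $e^i=e_{iT/M}$, for $i=1,\dots,M$, are therefore exactly orthonormal.

Fix a small $\epsilon>0$. Call an event *aligned with $i$* if:

- $q$ lies in a small fixed ball around $q^0$;
- $(1-\epsilon)r<\rho<r$;
- its time modulo $T$ lies in a small fixed interval around $iT/M$.

Choose the ball and interval so that aligned events have $|\langle v,e^i\rangle|\ge(1-2\epsilon)r$. The intervals are disjoint for large $T$. By Lemma 1, the aligned counts are independent Poisson variables with common mean $\mu=d^{-\beta+o(1)}$.

*Part (b).* By Lemma 3, I may replace $X^\gamma$ by $G+Y$, where $Y$ is the sum of the retained near events.

If an event is aligned with $i$, condition on the earliest one, as in Lemma 5. By Eq. (5), the rest of $\langle Y,e^i\rangle$ has mean zero and variance $o(1)$. Hence $|\langle Y,e^i\rangle|\ge(1-3\epsilon)r$ with conditional probability $1-o(1)$.

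The number of indices with an aligned event is binomial, with mean asymptotic to $M\mu\to\infty$. The expected number of them that fail the last inequality is $o(M\mu)$. So, with probability tending to one, it holds for at least

$$M_1=\lfloor M\mu/2\rfloor=d^{1-\beta+o(1)}$$

indices.

For small $\epsilon$, choose $\gamma'$ with $\gamma_*<\gamma'<\min\{1,(1-3\epsilon)^2\gamma\}$. Put $\rho'=\sqrt{\gamma'}\,\tau$ and $z=\min(2\rho',\tau)$, and count the outputs exceeding $z$ in absolute value.

For $G$, the count is $\mathrm{Bin}(M,p_0)$, with $p_0=2\bar\Phi(z)$. Given such a $Y$, the outputs of $G+Y$ are independent, and their count stochastically dominates

$$\mathrm{Bin}(M-M_1,p_0)+\mathrm{Bin}(M_1,p_1),\qquad p_1=\bar\Phi(z-\rho')\gg p_0 .$$

By Chebyshev's inequality, the two laws separate if $\Delta=M_1(p_1-p_0)$ satisfies $\Delta\to\infty$ and $\Delta^2/(Mp_0)\to\infty$. There are two cases.

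- If $\gamma'\le1/4$, then $\Delta=d^{1-\beta-\gamma'+o(1)}$ and $\Delta^2/(Mp_0)=d^{2[1-\beta-\theta(\gamma')]+o(1)}$.
- If $\gamma'>1/4$, then $Mp_0\le1$ and $\Delta=d^{1-\beta-\theta(\gamma')+o(1)}$.

In both cases the conditions follow from $\theta(\gamma')<1-\beta$.

*Part (c).* Put $Z_i=\langle X^\gamma,e^i\rangle$ and $x_i=\langle v,e^i\rangle$, and use the statistic $H=\sum_i\cos Z_i$. The integrals below run over retained events.

With $s^2=\int x_i^2\,d\nu\le1$, the Poisson characteristic function gives

$$\mathbb E\cos Z_i=\exp\Big[-\frac{s^2}2+\int\Big(\cos x_i-1+\frac{x_i^2}2\Big)d\nu\Big].$$

The integrand is nonnegative, and for large $T$ it is at least one on events aligned with $i$. Thus $\mathbb EH$ exceeds its value for $G^\gamma$ by at least $e^{-1/2}M\mu=d^{1-\beta+o(1)}$.

The same formula, applied to $Z_i\pm Z_j$, gives

$$\operatorname{Cov}(\cos Z_i,\cos Z_j)=\mathbb E\cos Z_i\ \mathbb E\cos Z_j\ \big(e^{A_{ij}}\cosh B_{ij}-1\big),$$

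$$A_{ij}=\int(1-\cos x_i)(1-\cos x_j)\,d\nu,\qquad B_{ij}=\int\sin x_i\sin x_j\,d\nu .$$

Since $0\le A_{ij}\le1$ and $|B_{ij}|\le1$, the covariance is at most $C(A_{ij}+B_{ij}^2)$.

Bessel's inequality gives $\sum_jx_j^2\le r^2$, so $\sum_jA_{ij}\le r^2/4$. For a unit vector $b\in\mathbb R^M$,

$$\Big|\sum_jb_j(\sin x_j-x_j)\Big|\le\frac{r^2}6\Big(\sum_jb_j^2x_j^2\Big)^{1/2},\qquad \int\Big(\sum_jb_jx_j\Big)^2d\nu\le1 .$$

The triangle inequality in $L^2(\nu)$ gives $\|B\|_{\rm op}\le(1+r^2/6)^2$, and so $\sum_jB_{ij}^2\le(1+r^2/6)^4$. Hence $\operatorname{Var}H\le d^{1+o(1)}$.

For $G^\gamma$, the covariance formula holds with $A=0$ and $B$ the covariance matrix of the outputs, so the same bound applies. The gap between the means exceeds both standard deviations by a power of $d$ when $\beta<1/2$. Chebyshev's inequality finishes the proof. ∎

Since $\gamma_*<1$, deleting only the events above the matched-filter threshold $\tau$ leaves the recording non-Gaussian throughout the range covered by Theorem 2.

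### A ten-minute example

Take the settings of Ref. [1]: $T=600$ s, a band from 10 to 2048 Hz, and $8.85\times10^5$ mergers per year. Then $d\simeq1.22\times10^6$ and $\tau\simeq5.3$.

For a closed-form example, replace the catalogs by identical binaries filling a Euclidean ball. Let them radiate only in the dominant harmonic, with a spectrum that does not vanish in the band. Their orientation factor $\mathcal A\in[0,1]$ has $\mathbb E\mathcal A^2=4/25$ and $\mathbb E\mathcal A^3\simeq0.086$ [16].

Since $\mathbb ED^{-2}=3/D_{\max}^2$, Eq. (1) gives

$$\rho^2=\frac{2d}{N}\,\frac{\mathcal A^2D_{\max}^2}{3\,\mathbb E\mathcal A^2\,D^2}.$$

For $r^2\ge25d/(6N)$, it follows exactly that

$$\nu(\rho>r)=\chi N\Big(\frac{2d}{Nr^2}\Big)^{3/2},\qquad\chi=\frac{\mathbb E\mathcal A^3}{(3\,\mathbb E\mathcal A^2)^{3/2}}\simeq0.26 .$$

One year's average thus contains about $7\times10^3$ chirps above $\tau$, and about 130 above SNR 20.

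Here non-Gaussianity can be certified without taking a limit. Use 16 phases and $2\times10^7$ merger times. Every event then matches a template to within $0.4$ rad in each Fourier component, so its overlap exceeds $0.9\rho$. Lemma 5, with $r=8$, $s=10$ and $|U|<10^9$, gives

$$\mathrm{TV}(X,G)>0.98 .$$

The asymptotic transition $\Lambda=1$ lies at $N=\chi^2(d/\ln d)^3\simeq4\times10^{13}$, or about fifty million years of mergers. These numbers describe the simple model; I have not evaluated $\Gamma$ for the catalogs of Ref. [1].

## IV. Conclusions

Averaging removes the chirps from the sound of the Universe very slowly. The nearest of $N$ sources is louder than a typical one by a factor of order $N^{1/3}$, so its squared SNR falls only as $dN^{-1/3}$. The recording becomes Gaussian when this drops below order $\ln d$. Theorem 1 shows that no other test hears anything for longer: near the transition, the recording is a Gaussian rumble plus a Poisson number of chirps.

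Editing helps only in a limited range. Below about $d^2$ mergers, no cut at a fixed fraction of the detection threshold makes the remainder Gaussian. Between $d^2$ and $d^3$, the cut must reach below that threshold, by the factor $\sqrt{\gamma_*}$.

Several questions remain. I have not treated $\beta=1/2$ or the curve $\gamma=\gamma_*(\beta)$ itself. The deletion in Theorem 2 uses the true SNR, whereas a real subtraction must estimate it from the data. Detector networks would add a stereo version of the problem. Whether a human ear can find any of the surviving chirps is a matter for experiment.

## Data Availability

No data were generated and no simulations were run. The numbers in Sec. III follow from the displayed formulas and the cited inputs.
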